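\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}
\numberwithin{equation}{section}
\newenvironment{eqaed}{\begin{equation}\begin{aligned}}{\end{aligned}\end{equation}\ignorespacesafterend}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}[1]{\left\langle #1\right\rangle}
\newcommand{\ID}{I_{\mathbf{1}}}

\begin{document}

\title{\bf Exact anomaly inflow and the chiral spectrum of non-supersymmetric five-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $SO(16)\times SO(16)$ heterotic string has a $\Z_3$-valued topological term, and the chiral spectrum proposed for its NS5-brane was reported to give the wrong value. We show that every worldvolume theory obeying local anomaly inflow also matches the bulk globally. This holds for any number $k$ of branes, any normal bundle and any $\Spin(16)^2$ bundle, and it removes the discrepancy. We then solve the inflow condition for spectra of fermions and chiral two-forms. Solutions exist for all $k$. Chiral two-forms are unavoidable exactly when $k$ is not a multiple of eight, and so are worldvolume gauge fields once the faithful gauge group is imposed. For one brane the minimal field content is unique, and its most general continuous gauging is an $Sp(1)\times Sp(1)$ theory.
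\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Anomalies can be computed at weak coupling and trusted at strong coupling, with or without supersymmetry. This makes them one of the few handles on the non-perturbative objects of the tachyon-free $SO(16)^2$ heterotic string \cite{AGMV,DH}. The spacetime anomalies of this theory cancel, both locally and globally \cite{BDDM}. Its NS5-branes are much less understood. Blaszczyk, Groot Nibbelink, Loukas and Ruehle \cite{BGLR} combined the spectra of the two supersymmetric heterotic five-branes, and within their ansatz the anomalies factorized only for a single brane. Basile, Debray, Delgado and Montero \cite{BDDM} proposed 36 Weyl fermions and one chiral two-form for a single brane.

Tachikawa and Zhang \cite{TZ} found that the spacetime action contains a $\Z_3$-valued topological term, detected by the group manifold $Sp(2)$, and related it to a global anomaly of the five-brane. Basile and Larotonda \cite{BL} used this relation to test the spectrum of \cite{BDDM}. They obtained the phase $\frac13$ where $\frac23$ was expected, and left the origin of the mismatch open. The spacetime side has since been studied directly. Wada and Yonekura \cite{WY} confirmed the result of \cite{TZ} on $Sp(2)$ from the worldsheet, and Li and Sun \cite{LS} analyzed the Green-Schwarz response on quaternionic sphere bundles. To our knowledge, it has remained open which worldvolume theories reproduce the bulk phase, and whether other backgrounds impose further conditions.

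In this paper we answer these questions for a stack of $k\geq1$ branes.
\begin{itemize}
\item If a worldvolume theory obeys local inflow with the Yang-Mills fields turned on, its anomaly equals the bulk phase on \emph{every} closed seven-dimensional background of the $\Spin(16)^2$ theory. We allow the full $SO(4)$ normal bundle, non-spin worldvolumes and symplectic worldvolume gauge groups. In particular, the spectrum tested in \cite{BL} gives $\frac23$.
\item A set of chiral two-forms can be completed by fermions to a solution if and only if it obeys one congruence modulo 8. The least number of two-forms is zero if $8\mid k$, one if $k$ is odd, and two otherwise.
\item A solution which respects the faithful spacetime gauge group and has no worldvolume gauge fields exists if and only if $8\mid k$.
\item For $k=1$ the field content of \cite{BDDM} is the unique minimal one. All its consistent couplings to the normal bundle and to a connected worldvolume gauge group descend from a single $Sp(1)\times Sp(1)$ theory, whose fermions respect the faithful group.
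\end{itemize}

We set up the local inflow in \cref{sec:local}, where we also give a solution for each $k$. The global matching is derived in \cref{sec:global}, together with the comparison to \cite{BL}. In \cref{sec:class} we obtain the congruence, and in \cref{sec:faithful} we include the global form of the gauge group. The single brane is treated in \cref{sec:single}. We discuss the scope of the results in \cref{sec:concl}.

\section{Anomaly inflow onto non-supersymmetric branes}\label{sec:local}

We follow the sign conventions of \cite{TZ,BL}, with the following abbreviations.
\begin{itemize}
\item $T$ and $N$ are the tangent and normal bundles of the brane, and $\lambda\equiv p_1(T)/2$.
\item $L$ and $R$ are the doublets of the normal $\Spin(4)=SU(2)_{\rm L}\times SU(2)_{\rm R}$, with $\ell\equiv c_2(L)$ and $r\equiv c_2(R)$. Then $m\equiv\ell+r=-p_1(N)/2$, and the Euler class of $N$ is $\chi=\ell-r$.
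\item $V_i$ and $S_i^\pm$, with $i=1,2$, are the vector and spinor representations of the two $\Spin(16)$ factors. We set $n_i\equiv-p_1(V_i)/2$ and $f_i\equiv\ch_4(V_i)$, where $\ch_j$ is a $2j$-form. Moreover $n\equiv n_1+n_2$, $\delta\equiv n_1-n_2$ and $f\equiv f_1+f_2$.
\item Products of representations are tensor products, and $\ind{E}$ is the eight-form in $\hat A(T)\ch E$. The Adams operation $\psi^p$ multiplies all weights by $p$, and hence $\ch_j$ by $p^j$.
\end{itemize}
Up to degree eight,
\begin{eqaed}\label{eq:characters}
\hat A(T)&=1-\frac{\lambda}{12}+\ID\,, &\ch R&=2-r+\frac{r^2}{12}\,,\\
\ch V_i&=16-2n_i+f_i\,,\qquad &\ch S_i^\pm&=128-32n_i+4n_i^2-8f_i\,.
\end{eqaed}
The singlet anomaly $\ID=(7p_1^2-4p_2)/5760$ and the signature density $\mathcal L=(7p_2-p_1^2)/45$ of $T$ satisfy
\begin{equation}\label{eq:28}
28\,\ID+\frac{\mathcal L}{8}=\frac{\lambda^2}{8}\,.
\end{equation}

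\subsection{The local inflow condition}

The ten-dimensional chiral fermions form the virtual representation $\rho_{10}=V_1V_2-S_1^+-S_2^+$. Their anomaly polynomial is $X_4\wedge Y_8$, where \cite{AGMV,DH,BDDM}
\begin{equation}
X_4=\frac{p_1(Q)}{2}+n\,,\qquad Y_8=f-\frac{n^2}{24}-\frac{\delta^2}{8}
\end{equation}
and $Q$ is the spacetime tangent bundle. From \cref{eq:characters} one also finds, up to degree eight,
\begin{equation}\label{eq:24}
\ch\rho_{10}=24\,Y_8\,.
\end{equation}
On a stack of $k$ branes the Bianchi identity $dH=X_4$ becomes \cite{Mourad,TZ}
\begin{equation}\label{eq:Z}
dH=Z_4\equiv X_4+k\chi=\lambda+n-w\,,\qquad w\equiv m-k\chi=(1-k)\ell+(1+k)r\,.
\end{equation}
Local inflow is the requirement that the worldvolume anomaly polynomial obey
\begin{equation}\label{eq:inflow}
I_8-k\,Y_8=Z_4\wedge W_4
\end{equation}
for some characteristic form $W_4$. The right-hand side is cancelled by a worldvolume coupling $-\int B_2\wedge W_4$. We always impose \cref{eq:inflow} with all background fields turned on, including those of the worldvolume gauge group $\Gamma$.

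\subsection{Chiral spectra}\label{sec:spectra}

By a chiral spectrum we mean the following data.
\begin{itemize}
\item Symplectic Majorana-Weyl fermions of the two chiralities, in quaternionic representations $\rho_\pm$ of $\Spin(4)\times\Spin(16)^2\times\Gamma$. We write $\rho=\rho_+-\rho_-$. A Weyl fermion in a representation $E$ counts as $E+\bar E$.
\item Chiral two-forms with a unimodular charge lattice $\Lambda$ of signature $\sigma$. Their Bianchi identities are sourced by $J/2$, where $J$ is a $\Lambda$-valued integral characteristic class of degree four.
\end{itemize}
The source must be \emph{characteristic} \cite{WittenM5,HS,HTY}. This means that $J\cdot e\equiv(e\cdot e)\,v_4$ mod 2 for all $e\in\Lambda$ once $Z_4$ is trivialized, where $v_4=w_4(T)+w_2(T)^2$ is the Wu class. On spin manifolds $v_4\equiv\lambda$ mod 2. The anomaly polynomial is
\begin{equation}\label{eq:I8}
I_8=\frac12\ind{\rho}+\frac{\sigma\mathcal L-J\cdot J}{8}\,.
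\end{equation}

\subsection{A solution for every charge}\label{sec:stack}

The form $Y_8$ is the difference of its $\Spin(32)/\Z_2$ and $E_8\times E_8$ counterparts, which suggests subtracting the corresponding branes \cite{BGLR,BDDM,TZ}. We take the $Sp(k)$ theory of \cite{WittenSI} and subtract $k$ M5-branes, with the Euler class couplings that they have on the tensor branch \cite{OSTY}. If $K$ is the fundamental representation of $\Gamma=Sp(k)$, this gives
\begin{eqaed}\label{eq:stack}
\rho&=K(V_1+V_2)+(\wedge^2K)L-(\mathrm{Sym}^2K)R-k(L+R)\,,\\
\Lambda&=\Z^k\,,\qquad\sigma=k\,,\qquad J_j=\delta+(k+1-2j)\chi\,,\quad j=1,\dots,k\,.
\end{eqaed}
The source is characteristic even if $T$ is not spin. Indeed $T\oplus N$ is spin, so $\frac12p_1(T\oplus N)\equiv w_4(T\oplus N)=v_4+\chi$ mod 2. The vanishing of $Z_4$ then gives $v_4\equiv n+(k+1)\chi\equiv J_j$.

To check \cref{eq:inflow}, write $\ch K=2k-g+\kappa$ and
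\begin{equation}
\rho=K(V_1+V_2)+\tfrac12K^2(L-R)-\left(\tfrac12\psi^2K+k\right)(L+R)\,.
\end{equation}
The individual index densities are
\begin{eqaed}
\ind{L+R}&=4\ID+\tfrac1{12}\lambda m+\tfrac1{24}(m^2+\chi^2)\,,\\
\ind{K(V_1+V_2)}&=2k\left(32\ID+\tfrac16\lambda n+f\right)+2gn+\tfrac83g\lambda+32\kappa\,,\\
\ind{K^2(L-R)}&=\tfrac13k^2\chi(\lambda+m)+4kg\chi\,,\\
\ind{(\psi^2K)(L+R)}&=2k\ind{L+R}+4gm+\tfrac43g\lambda+64\kappa\,.
\end{eqaed}
The quartic term $\kappa$ cancels. Using \cref{eq:28} and $J\cdot J=k\delta^2+\frac13k(k^2-1)\chi^2$, we get
\begin{equation}
I_8=g\,Z_4+k\left(\frac{\lambda^2}{8}+\frac{\lambda n}{6}-\frac{\lambda w}{12}-\frac{w^2}{24}+f-\frac{\delta^2}{8}\right),
\end{equation}
and therefore
\begin{equation}\label{eq:stackW}
I_8-kY_8=Z_4\wedge\left(g+\frac{k}{24}(3\lambda+n+w)\right).
\end{equation}
For $k=1$ and trivial $K$ one has $\rho=2(V_1+V_2)-4R$ and $J=\delta$. This is the spectrum of \cite{BDDM}, with the $SU(2)_{\rm R}$ assignment selected in section 5 of \cite{BL}.

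\section{Global anomalies and the discrete topological term}\label{sec:global}

We now show that \cref{eq:inflow} already implies global inflow. For the M5-brane and the $E_8\times E_8$ five-brane, global inflow was established by Monnier \cite{Monnier}. In this section $\Gamma$ is any product of symplectic groups, possibly trivial.

\subsection{Strategy}

A \emph{background} on an oriented $d$-manifold consists of three pieces of data, all with connection. The first is a lift of the frame bundle to
\begin{equation}\label{eq:structure}
\big(\Spin(d)\times SU(2)_{\rm L}\times SU(2)_{\rm R}\times\Gamma\big)/\Z_2\,,
\end{equation}
where $\Z_2$ is generated by the element equal to $-1$ in every factor. Thus $T\oplus N$ is spin, while $T$ need not be. The second is a pair of $\Spin(16)$ bundles. The third is a trivialization of the integral class $Z_4$, with field strength $H$. A \emph{spin background} is defined in the same way without the $\Z_2$ quotient. If the fermions of a theory exist only on spin worldvolumes, all backgrounds below are understood to be spin.

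We compare two elements of $\mathbb R/\Z$ attached to a closed seven-dimensional background $M$. The worldvolume anomaly is \cite{LT,TZ}
\begin{equation}\label{eq:A}
\mathcal A(M)=\alpha_6(M)-\int_MH\wedge W_4\,,
\end{equation}
where $\alpha_6$ is the anomaly theory of the worldvolume degrees of freedom. We only use the defining property of the anomaly polynomial, namely that $\alpha_6(\partial X)=\int_XI_8$ mod 1 for an eight-dimensional background $X$. For fermions this is the Atiyah-Patodi-Singer theorem, and for chiral two-forms see \cite{WittenM5,HS,HTY}. The theory need not be free.

The bulk phase is evaluated on the sphere bundle $S(N)\to M$. The tautological section trivializes $\chi$ on $S(N)$, so that $X_4=Z_4-k\chi$ is trivialized with $k$ units of flux through the fiber. Let $P$ be the disk bundle of $N$ over $M$, with gauge fields pulled back from $M$. Let $C$ be a spin eleven-manifold with the same boundary, over which the gauge bundles and the trivialization of $X_4$ extend. The global Green-Schwarz coupling \cite{TY,TZ,WY} is
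\begin{equation}\label{eq:Theta}
\Theta(M)=\alpha_{10}(C\cup\bar P)-\int_CH\wedge Y_8\,,
\end{equation}
where $\alpha_{10}$ is the anomaly theory of the bulk fermions and the bar reverses the orientation. This is the phase of the bulk theory on $S(N)$, with the fermion determinant referred to the tubular neighborhood $P$. If the gauge fields vanish on $M$, the region $P$ does not contribute because $\rho_{10}$ has rank zero. In that case $\Theta$ is the discrete topological term.

By the gluing law for eta invariants \cite{DF}, two choices of $C$ differ by the total bulk anomaly of a closed eleven-manifold. This vanishes, since the twisted string bordism group of $\Spin(16)^2$ is trivial in degree eleven \cite{BDDM}. The existence of $C$ will follow from the next step, in which we show that every $M$ bounds.

\subsection{Computation of the bordism group}\label{sec:bordism}

Let $\Omega_7^{(k)}$ be the bordism group of seven-dimensional backgrounds. The class $n_1$ generates $H^4(B\Spin(16),\Z)$, and $\pi_4$ is the only non-zero homotopy group of $B\Spin(16)$ below degree eight. Hence the homotopy fiber of
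\begin{equation}\label{eq:n1}
n_1:B\Spin(16)\to K(\Z,4)
\end{equation}
is 7-connected. Since $n_1$ enters $Z_4$ with unit coefficient, this is also the fiber of the map of classifying spaces which forgets $V_1$ and the trivialization of $Z_4$. Forgetting these data therefore does not change the bordism group in degree seven. What remains is the structure in \cref{eq:structure} and one unconstrained $\Spin(16)$ bundle.

Write $\Gamma'=SU(2)_{\rm L}\times\Gamma$ and $\Spin^h=(\Spin\times SU(2)_{\rm R})/\Z_2$. Embedding $SU(2)_{\rm R}$ in each factor of $\Gamma'$ as the scalar quaternionic matrices exhibits \cref{eq:structure} as a semidirect product $\Gamma'\rtimes\Spin^h$. The classifying space is thus a bundle over $B\Spin^h$, with a section and with fiber $B\Gamma'\times B\Spin(16)$.

For each factor $Sp(p)$ of $\Gamma'$, the map $S^4=\Sigma Sp(1)\to BSp(p)$ is 7-connected and equivariant under conjugation by $SU(2)_{\rm R}$. All these spaces are 3-connected, so the inclusion of the wedge of the spheres and $B\Spin(16)$ into the fiber is 7-connected as well. It therefore induces a surjection on bordism in degree seven.

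Each sphere is the one-point compactification of $\mathbb R\oplus E$, where $E$ is the triplet of $SU(2)_{\rm R}$. By the Pontryagin-Thom construction, it contributes the bordism group of three-manifolds with an $SO(3)$ bundle $E$ and a spin structure on $T\oplus E\oplus E$. Since $E\oplus E$ is canonically spin, this group is $\Omega_3^{\Spin}(BSO(3))$. We conclude that $\Omega_7^{(k)}$ is a quotient of
\begin{equation}\label{eq:summands}
\Omega_7^{\Spin^h}\ \oplus\ \widetilde\Omega_7^{\Spin^h}(B\Spin(16))\ \oplus\bigoplus_{\text{factors of }\Gamma'}\Omega_3^{\Spin}(BSO(3))\,.
\end{equation}
Each summand vanishes.
\begin{itemize}
\item It is known that $\Omega_d^{\Spin^h}=0$ for $d=1,2,3,7$ \cite{Mills,BM}.
\item Consequently, the Atiyah-Hirzebruch spectral sequence for the second summand has only one possible entry. It is $H_7(B\Spin(16),\Z)=H_7(K(\Z,4),\Z)=0$.
\item For the third summand the only non-zero entry is $H_2(BSO(3),\Omega_1^{\Spin})=\Z_2$. It is killed by the differential from $H_4(BSO(3),\Z)$, which is reduction mod 2 followed by the dual of $Sq^2$. Indeed, $Sq^2w_2=w_2^2$ is the reduction of the generator $p_1$ of $H^4(BSO(3),\Z)$.
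\end{itemize}
For spin backgrounds the summands are instead $\Omega_7^{\Spin}=0$, $\widetilde\Omega_7^{\Spin}(K(\Z,4))$ and copies of $\Omega_3^{\Spin}=0$. The middle group vanishes too, because its only entry $H_6(K(\Z,4),\Z_2)$ maps isomorphically to $H_4(K(\Z,4),\Z_2)$ under the dual of $Sq^2$. In both cases,
\begin{equation}\label{eq:vanishing}
\Omega_7^{(k)}=0\qquad\text{for all }k\,.
\end{equation}

\subsection{Matching bulk and worldvolume}\label{sec:matching}

By \cref{eq:vanishing} we can write $M=\partial X$ for an eight-dimensional background $X$. Stokes' theorem and \cref{eq:inflow} give
\begin{equation}
\mathcal A(M)=\int_X(I_8-Z_4\wedge W_4)=k\int_XY_8\,.
\end{equation}
For the bulk phase, let $U$ be the disk bundle of $N$ over $X$, with gauge fields pulled back from $X$. Its boundary consists of $P$ and the sphere bundle $S(N)|_X$. We take $C$ to be the latter with reversed orientation, so that $C\cup\bar P=\overline{\partial U}$. The index theorem on $U$ gives
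\begin{eqaed}
\Theta(M)&=\int_{S(N)|_X}H\wedge Y_8-\int_UX_4\wedge Y_8\\
&=\int_XY_8\left(\int_{S^3}H-\int_{D^4}X_4\right).
\end{eqaed}
In the second line we used that $Y_8$ contains only gauge curvatures, and so is pulled back from a top form on $X$. The bracket is a relative characteristic number of the fiber, independent of the connections, and it equals the charge $k$. We have shown that
\begin{equation}\label{eq:main}
\boxed{\ \mathcal A(M)=\Theta(M)=k\int_XY_8\quad\text{mod }1\ }
\end{equation}
on every closed background $M$, for every worldvolume theory obeying \cref{eq:inflow}. Since \cref{eq:Theta} makes no reference to the $\Gamma$ bundle, $\Gamma$ has neither pure nor mixed global anomalies.

\subsection{Evaluation of the discrete term}\label{sec:evaluation}

Let $M$ be spin, with vanishing gauge fields. Since $\Omega_7^{\Spin}(BSU(2)^2)=0$, there is a spin manifold $X$ with boundary $M$ over which $L$ and $R$ extend. The trivialization on $M$ lifts $\lambda-w$ to a relative class $\zeta\in H^4(X,M;\Z)$. By the connectivity of \cref{eq:n1}, there is a bundle $V_1$ on $X$, trivial near $M$, with relative class $n_1=-\zeta$. Taking $V_2$ trivial makes $X$ a background.

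Extend $V_1$ trivially to the double of $X$. The index theorem for $V_1-16$ shows that $\int_X(f_1+\frac16\lambda n_1)$ is an integer. Since $Y_8=f_1-\frac16n_1^2$, and $\lambda+n_1=w$ in cohomology, \cref{eq:main} becomes
\begin{equation}\label{eq:closed}
\mathcal A(M)=\Theta(M)=\frac k6\int_X\zeta\,w=\frac13\int_X\zeta\left[\binom{k+1}{2}r-\binom k2\ell\right]\quad\text{mod }1\,.
\end{equation}
This is manifestly $\Z_3$-valued. Filling the base in this way was also used in \cite{LS} for the bulk phase of quaternionic sphere bundles, which correspond to $\ell=0$. We claim no novelty for the bulk values on those geometries.

\subsubsection*{The group manifold $Sp(2)$}

Take $X$ to be $S^4\times S^4$ minus a ball, so that $M=S^7$. Let $L$ be trivial and let $R$ have one instanton on each sphere. Then $\lambda=0$ and $\int r^2=2$. For any system of fermions with a factorized anomaly polynomial, \cref{eq:A} on this $S^7$ is the value of that polynomial on $S^4\times S^4$. The polynomial $r(\lambda+r)/24$ of a half-doublet gives $\frac1{12}$. This identifies our bundle with the generator of $\pi_6(SU(2))=\Z_{12}$ used in \cite{TZ,BL}, whose sphere bundle is $Sp(2)$.

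Here $\zeta=-(k+1)r$, and \cref{eq:closed} yields
\begin{equation}\label{eq:Sp2}
\mathcal A(S^7)=-\frac{k(k+1)^2}{3}=\begin{cases}\frac23 & k\equiv1\ \text{mod }3\,,\\ 0&\text{otherwise}\end{cases}\qquad\text{mod }1\,.
\end{equation}
On the same background, the $k=1$ polynomial $(\lambda-2r)\,r/3$ of \cite{TZ} gives $-\frac43\equiv\frac23$. The two results agree, and the agreement does not depend on orientation conventions.

\subsubsection*{Origin of the discrepancy}

In \cite{TZ,BL} the anomaly is computed as $t/12$. Here $t\equiv2N_{\mathbf4}$ mod 12, and $N_{\mathbf4}$ counts the Weyl fundamentals in an extension of the $SU(2)_{\rm R}$ spectrum to $Sp(2)$. The branching rules $\mathbf4\to\mathbf2+2\cdot\mathbf1$ and $\mathbf{10}\to\mathbf3+2\cdot\mathbf2+3\cdot\mathbf1$ imply $N_{\mathbf4}=N_{\mathbf2}-2N_{\mathbf3}$. Equation (4.9) of \cite{BL} substitutes $N_{\mathbf2}+2N_{\mathbf1}$ for $N_{\mathbf4}$ instead. For the family $N_{\mathbf2}=-2-8N_{\mathbf3}$ considered there, the correct relation gives
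\begin{equation}
\frac t{12}=\frac{-4-20N_{\mathbf3}}{12}\equiv\frac{2+N_{\mathbf3}}{3}\quad\text{mod }1\,.
\end{equation}
The anomaly does depend on the number of triplets. At the value $N_{\mathbf3}=0$ selected by the Yang-Mills fields it equals $\frac23$, as \cref{eq:Sp2} requires.

\section{Classification of chiral spectra}\label{sec:class}

By \cref{eq:main}, none of these global anomalies can distinguish between solutions of \cref{eq:inflow}. We therefore turn to the solutions themselves, and ask which sets of two-forms can be completed by fermions.

We switch off $\Gamma$, which may now be any compact group, and work on spin backgrounds. Eliminating $\lambda$ with $Z_4=0$, the source takes the form
\begin{equation}
J=a_1n_1+a_2n_2+a_{\rm L}\ell+a_{\rm R}r
\end{equation}
with coefficients in $\Lambda$. Since $\lambda=w-n$, both $a_1$ and $a_2$ are characteristic vectors. They are thus congruent modulo $2\Lambda$, and $u\equiv(a_1+a_2)/2$ lies in $\Lambda$. We will show that $(\Lambda,J)$ can be completed to a solution of \cref{eq:inflow} if and only if
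\begin{equation}\label{eq:sumrule}
\boxed{\ k\equiv\sigma-u\cdot u\quad\text{mod }8\ }
\end{equation}

\subsection{Necessity}\label{sec:necessity}

The representation ring of $\Spin(16)$ is the polynomial ring on $\wedge^1V,\dots,\wedge^6V$ and $S^\pm$. It is convenient to trade the exterior powers for the K-theoretic Pontryagin classes $\pi_j$, defined by
\begin{equation}\label{eq:pi}
\sum_jt^j\wedge^j\!V=\sum_jt^j(1+t)^{16-2j}\,\pi_j\,.
\end{equation}
If $\pm x_a$ are the weights of $V$, the character of $\pi_j$ is the $j$-th elementary symmetric polynomial in $2\cosh x_a-2$. Up to degree eight, for the $i$-th factor,
\begin{equation}\label{eq:chpi}
\ch\pi_1=-2n_i+f_i\,,\qquad\ch\pi_2=2n_i^2-6f_i\,,\qquad\ch\pi_{j\geq3}=0\,.
\end{equation}
The change of generators is triangular with unit diagonal. Thus the rank-zero classes $\pi_1,\dots,\pi_6$ and $S^\pm-128$ generate the ring over $\Z$.

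Regard anomaly polynomials as polynomials in the independent variables $\lambda$, $\ID$, $\ell$, $r$, $n_i$ and $f_i$. Let $\mu$ denote evaluation at the point
\begin{equation}
\ell=r=\ID=0\,,\qquad n_1=n_2=1\,,\qquad\lambda=-2\,,\qquad f_1=f_2=\tfrac13\,.
\end{equation}
There $Z_4=0$, and \cref{eq:28} gives
\begin{equation}\label{eq:mu}
\mu(Y_8)=\frac12\,,\qquad\mu\!\left(\frac{\sigma\mathcal L-J\cdot J}{8}\right)=\frac{\sigma-u\cdot u}{2}\,.
\end{equation}
All irreducible representations of $\Spin(16)^2$ are real. A quaternionic $\rho$ therefore restricts to $2E$ for some virtual representation $E$, and the fermions contribute $\mu\ind E$. From \cref{eq:characters,eq:chpi},
\begin{equation}
\mu\ind1=\mu\ind{\pi_j}=0\,,\qquad\mu\ind{S_i^\pm-128}=-\tfrac{16}3+4-\tfrac83=-4\,.
\end{equation}
A product of two rank-zero generators contributes the product of their $\ch_2$, each of which is even. Longer products contribute zero. Hence $\mu\ind E\in4\Z$ for every $E$, and applying $2\mu$ to \cref{eq:inflow} proves that \cref{eq:sumrule} is necessary.

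\subsection{Sufficiency}\label{sec:sufficiency}

We work modulo multiples of $Z_4$. Let $\mathcal F$ be the group of fermion anomaly polynomials $\frac12\ind\rho$. Besides $\ID$, it contains
\begin{eqaed}\label{eq:generators}
\ind{\pi_2(V_i)+6\pi_1(V_i)}&=\lambda n_i+2n_i^2\,,\quad&\ind{(V_i-16)(V_j-16)}&=4n_in_j\,,\\
\tfrac12\ind{R-2}&=\tfrac1{24}r(\lambda+r)\,,&\tfrac12\ind{(R-2)(V_i-16)}&=rn_i\,,\\
\ind{(R-2)^2}&=r^2\,,&\ind{(L-2)(R-2)}&=\ell r\,,
\end{eqaed}
and the same expressions with $L$ and $R$ exchanged. Since $\lambda=w-n$, every quadratic monomial containing $\ell$ or $r$ lies in $\mathcal F$. Define $h\equiv\frac12n_1(\lambda+n_1)$. The first line of \cref{eq:generators} then gives, modulo $\mathcal F$,
\begin{equation}\label{eq:relations}
n_1^2\equiv n_1n_2\equiv n_2^2\equiv-2h\,,\qquad\lambda n_1\equiv4h\,,\qquad\lambda^2\equiv0\,,\qquad8h\equiv0\,.
\end{equation}

Now use $Z_4=0$ to eliminate $n_2$ from the source. It becomes $J=a\lambda+2b$, where $a$ is a characteristic vector and $b$ is a combination of $n_1,\ell,r$ with coefficients in $\Lambda$. By \cref{eq:28},
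\begin{equation}\label{eq:tensorpoly}
\frac{\sigma\mathcal L-J\cdot J}{8}=-28\sigma\ID+\frac{\sigma-a\cdot a}{8}\,\lambda^2-\frac{b\cdot b+\lambda\,a\cdot b}{2}\,.
\end{equation}
A characteristic vector of a unimodular lattice satisfies $a\cdot a\equiv\sigma$ mod 8 \cite{MH}, so the coefficient of $\lambda^2$ is an integer. Since $a\cdot e\equiv e\cdot e$ mod 2 for all $e\in\Lambda$, the last term is an integer combination of quadratic monomials and of $\frac12x(\lambda+x)$ with $x=n_1,\ell,r$.

By \cref{eq:generators,eq:relations}, the whole of \cref{eq:tensorpoly} is congruent modulo $\mathcal F$ to $qh$ for some integer $q$. Applying $2\mu$, with $2\mu(h)=-1$, gives $q\equiv u\cdot u-\sigma$ mod 8. Thus two sets of two-forms with the same $\sigma-u\cdot u$ mod 8 differ by the anomaly of a system of fermions. The solution in \cref{eq:stack} has $\sigma=k$ and $u=0$, so every $(\Lambda,J)$ obeying \cref{eq:sumrule} can be completed.

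\subsubsection*{The number of chiral two-forms}

Without two-forms, the right-hand side of \cref{eq:sumrule} vanishes. With a single two-form it is $\pm(1-u^2)$ for an arbitrary integer $u$, which takes the values $0,\pm1,\pm3$ mod 8. Sums of two such values cover all residues. The least number of chiral two-forms on $k$ branes is therefore
\begin{equation}\label{eq:minrank}
\min\operatorname{rank}\Lambda=\begin{cases}0&k\equiv0\ \text{mod }8\,,\\1&k\ \text{odd}\,,\\2&k\equiv2,4,6\ \text{mod }8\,.\end{cases}
\end{equation}
No choice of worldvolume gauge group or of fermion representations lowers this bound.

\section{Including the global form of the gauge group}\label{sec:faithful}

The group $\Spin(16)^2$ does not act faithfully on the perturbative string. Denote the four conjugacy classes of $\Spin(16)$ representations by $o,v,s,c$, with $S^+$ in $s$. The classes which occur at any mass level are \cite{AGMV,DH,BGLR}
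\begin{eqaed}
\text{bosons:}&\quad(o,o)\,,\ (s,s)\,,\ (v,c)\,,\ (c,v)\,,\\
\text{fermions:}&\quad(o,s)\,,\ (s,o)\,,\ (v,v)\,,\ (c,c)\,.
\end{eqaed}
Let $z_v,z_s,z_c$ be the non-trivial central elements acting trivially on $v,s,c$ respectively. Let $(-1)_T$ and $(-1)_N$ be the $2\pi$ rotations tangent and normal to the brane. Then
\begin{equation}\label{eq:gammas}
\gamma_0=(-1)_T(-1)_N\,,\qquad\gamma_1=(z_s,z_s)\,,\qquad\gamma_2=(-1)_T\,(z_v,z_c)
\end{equation}
act trivially on all perturbative states, and the faithful group is the quotient by these elements.

If the faithful group is the symmetry of the full theory, each $\gamma_i$ must act on the brane as a worldvolume gauge transformation. This is familiar from the $\Spin(32)/\Z_2$ five-brane \cite{WittenSI}; see \cite{LL} for related considerations in the Sugimoto string. If the brane has no gauge fields, not even discrete ones, its fermions must be invariant under \cref{eq:gammas}. We call such fermions \emph{admissible}. We will show that a solution with admissible fermions exists if and only if $8\mid k$.

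\subsubsection*{Necessity}

Let $B(E)$ be the coefficient of $f_1$ in $\ch E$. Neither the two-forms nor $Z_4\wedge W_4$ contain $f_1$. Restricting $\rho$ to $2E$ as before, \cref{eq:inflow} therefore requires $B(E)=k$. The function $B$ obeys
\begin{equation}\label{eq:Leibniz}
B(EE')=B(E)\dim E'+B(E')\dim E\,.
\end{equation}
The generators which are odd under $z_s$ are $\wedge^1V,\wedge^3V,\wedge^5V$ and $S^-$. Their dimensions $16$, $560$, $4368$ and $128$ are all multiples of 16. For the even generators of the first factor, \cref{eq:pi,eq:chpi} give $B(\wedge^jV_1)=\binom{14}{j-1}-6\binom{12}{j-2}$. Together with \cref{eq:characters}, this yields
\begin{equation}
B(\wedge^2V_1)=8\,,\quad B(\wedge^4V_1)=-32\,,\quad B(\wedge^6V_1)=-968\,,\quad B(S_1^+)=-8\,,
\end{equation}
which are all multiples of 8. The generators of the second factor have $B=0$.

A representation invariant under $\gamma_1$ is an integer combination of monomials containing an even number of odd generators. If there are none, \cref{eq:Leibniz} shows that $8\mid B$. If there are two or more, every term in the expansion of $B$ contains the dimension of an odd generator, and $16\mid B$. Hence $8\mid k$.

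\subsubsection*{Sufficiency}

Let $8\mid k$. By \cref{eq:minrank} there is a purely fermionic solution $\rho$, which need not be admissible. The representation $R\,\rho_{10}$ is admissible, and by \cref{eq:24} its anomaly is $24Y_8$. Thus $k/8$ copies of it realize $3kY_8$.

It remains to realize a power of two times $kY_8$. The operator
\begin{equation}
\Psi=\psi^8-21\psi^4+84\psi^2
\end{equation}
multiplies each of $\ch_0$, $\ch_2$ and $\ch_4$ by 64. The center of $\Spin(4)\times\Spin(16)^2$ has exponent two, so it acts trivially on the image of $\Psi$, which consequently consists of real virtual representations. Let $D=RV_1V_2$, which is admissible and quaternionic of dimension $2^9$, and put $e=D-2^9$. Then
\begin{equation}
\rho'=D\,\Psi\big((2^{18}-2^9e+e^2)\,\rho\big)
\end{equation}
is admissible and quaternionic. Since $D(2^{18}-2^9e+e^2)=2^{27}+e^3$ and $\ch e^3$ starts in degree twelve, we have $\ch\rho'=2^{33}\ch\rho$ up to degree eight. As $3$ and $2^{33}$ are coprime, an integer combination of the two spectra realizes $kY_8$. This solution is very large, but it shows that the condition $8\mid k$ is sharp. It also contains no two-forms.

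\section{The single NS5-brane}\label{sec:single}

For $k=1$ the preceding sections require both a chiral two-form and a worldvolume gauge field. We now determine the smallest spectrum and all the ways to gauge it. Here $Z_4=\lambda+n-2r$.

\subsection{Minimal field content}

Suppose that there are at most 36 Weyl fermions, counted as $\frac12(\dim\rho_++\dim\rho_-)$. Only singlets, $V_1$ and $V_2$ can then occur, since the next irreducible representation of $\Spin(16)^2$ has dimension 120. The coefficient of $f_i$ in \cref{eq:inflow} fixes the net number of Weyl fermions in $V_i$ to one. The coefficient of $p_2(T)$ fixes the total net number to $28\sigma$. The number of fermions is thus at least
\begin{equation}
32+|28\sigma-32|\geq36\,.
\end{equation}
Equality requires $\sigma=1$ and four singlets of negative chirality. With the minimal number of two-forms, this is the field content of \cite{BDDM}.

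Let $\Gamma$ be compact and connected. The most general action of $\Spin(4)\times\Gamma$ on these fields is given by
\begin{equation}
\rho_+=K_1V_1+K_2V_2\,,\qquad\dim K_1=\dim K_2=2\,,\qquad\dim\rho_-=8\,,
\end{equation}
where $K_1$, $K_2$ and $\rho_-$ are quaternionic representations of $\Spin(4)\times\Gamma$. Let $g_i\equiv c_2(K_i)$. We will show that $K_1$ and $K_2$ are arbitrary, and that \cref{eq:inflow} holds if and only if
\begin{equation}\label{eq:quiver}
\boxed{\ \rho_-=K_1K_2R\,,\qquad\pm J=\delta+2(g_1-g_2)\ }
\end{equation}

\subsection{Anomaly polynomial and factorization}

From \cref{eq:characters},
\begin{eqaed}
\tfrac12\ind{K_iV_i}&=\ind{V_i}+g_in_i+\tfrac23g_i(\lambda+g_i)\,,\\
\tfrac12\ind{K_1K_2R}&=2\ind R+\tfrac16\sum_ig_i(\lambda+g_i)+g_1g_2+(g_1+g_2)r\,,\\
\tfrac18J^2&=\tfrac18\delta^2+\tfrac12\delta(g_1-g_2)+\tfrac12(g_1-g_2)^2\,.
\end{eqaed}
In $I_8$ the terms quadratic in the $g_i$ cancel, and the linear terms add up to $\frac12(g_1+g_2)Z_4$. The remaining terms are those of \cref{eq:stackW} with $k=1$ and $g=0$. Therefore
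\begin{equation}
I_8-Y_8=Z_4\wedge\left(\frac{g_1+g_2}{2}+\frac{3\lambda+n+2r}{24}\right),
\end{equation}
and \cref{eq:quiver} is a solution.

\subsubsection*{Uniqueness}

Let $(\rho_-,J)$ be any solution. Put $J_0=\delta+2(g_1-g_2)$ and $\Delta_j=\ch_j(\rho_--K_1K_2R)$. Subtracting the solution just found and setting $\lambda=2r-n$, we get
\begin{equation}
\frac{J_0^2-J^2}{8}+\frac{(2r-n)\Delta_2}{24}-\frac{\Delta_4}{2}=0\,.
\end{equation}
The $\Delta_j$ do not depend on $n$ or $\delta$. The terms quadratic in these two variables force $\pm J$ to be $\delta$ plus a class of $\Spin(4)\times\Gamma$. The terms linear in $\delta$ then give $\pm J=J_0$, those linear in $n$ give $\Delta_2=0$, and the rest gives $\Delta_4=0$.

Denote the weights of $K_1,K_2,R$ by $\pm x,\pm y,\pm z$, and those of $\rho_-$ by $\pm s_1,\dots,\pm s_4$. We have found that the $s_i$ have the same sums of squares and of fourth powers as the four weights $z\pm x\pm y$. Let the integers $q_i\geq0$ be the coefficients of $z$ in the $s_i$. Each $K_i$ either equals $R$ or is neutral under $SU(2)_{\rm R}$, so there are three cases.
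\begin{itemize}
\item Neither equals $R$. Then $\sum q_i^2=\sum q_i^4=4$, so all $q_i=1$. Thus $\rho_-$ is $R$ times a real representation with weights $\pm\alpha,\pm\beta$. At $z=0$ the two power sums give $\{\alpha^2,\beta^2\}=\{(x+y)^2,(x-y)^2\}$.
\item Exactly one equals $R$, say $K_1$. Then $\sum q_i^2=8$, so $q=(2,2,0,0)$. Thus $\rho_-=(\mathrm{Sym}^2R)E+E'$, where $E$ and $E'$ are two-dimensional and quaternionic, with weights $\pm\alpha$ and $\pm\beta$. The coefficient of $z^2$ in the quartic sum gives $48\alpha^2=48y^2$. The quadratic sum gives $3\alpha^2+\beta^2=4y^2$, so $\alpha^2=\beta^2=y^2$.
\item Both equal $R$. Then $\sum q_i^2=12$ and $\sum q_i^4=84$, so $q=(3,1,1,1)$. At $z=0$ the quadratic sum vanishes, so the $s_i$ have no other components.
\end{itemize}
In each case $\rho_-$ has the weights of $K_1K_2R$, which proves \cref{eq:quiver}.

\subsection{The worldvolume gauge group}

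It follows that $\Gamma$ acts on the chiral fields only through $K_1$ and $K_2$. The largest possibility is $\Gamma=Sp(1)\times Sp(1)$, with the $K_i$ the two doublets. Identifying them gives \cref{eq:stack} with $k=1$, and making them trivial gives the spectrum of \cite{BDDM,BL}.

The $Sp(1)\times Sp(1)$ theory is defined on non-spin worldvolumes. Its fermion representations are odd under the $\Z_2$ of \cref{eq:structure}, and $J$ is characteristic because $g_1-g_2$ is the Euler class of the real rank-four bundle $K_1K_2$. By \cref{eq:main}, its global anomalies match the bulk on all backgrounds.

Finally, the central elements of \cref{eq:gammas} and the center of $\Gamma$ act on the fermions by the signs
\begin{equation}
\begin{array}{c|ccc}
 & K_1V_1 & K_2V_2 & K_1K_2R\\\hline
\gamma_0 & - & - & +\\
\gamma_1 & - & - & +\\
\gamma_2 & - & + & -\\
(\epsilon_1,\epsilon_2)\in\Gamma & \epsilon_1 & \epsilon_2 & \epsilon_1\epsilon_2
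\end{array}
\end{equation}
Each $\gamma_i$ acts as a worldvolume gauge transformation, as \cref{sec:faithful} requires. This was not imposed in deriving \cref{eq:quiver}, which used only local inflow. The diagonal $Sp(1)$ accounts for $\gamma_0$ and $\gamma_1$, but not for $\gamma_2$.

\section{Conclusions}\label{sec:concl}

We have shown that local inflow onto the NS5-branes of the $SO(16)^2$ string implies global inflow. The reason is that the Yang-Mills fields make every seven-dimensional background a boundary. The discrete topological term is therefore reproduced by every locally consistent spectrum, including that of \cite{BDDM}, and it cannot select among them. The effective constraints come instead from divisibility by eight. Unless $8\mid k$, a spectrum must contain chiral two-forms, and it must carry worldvolume gauge fields to respect the faithful group. In particular, a single NS5-brane cannot be dual to a D-brane whose only chiral fields are fermions, as long as the inflow condition is \cref{eq:inflow}.

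The results have two limitations. First, the global matching was proved for spin spacetimes with $\Spin(16)^2$ bundles. It does not cover bundles of the faithful group which fail to lift, nor monodromies exchanging the two factors. These require further bordism computations and could provide new tests of \cref{eq:quiver}. Second, \cref{sec:class,sec:faithful,sec:single} concern spectra of fermions and two-forms. They do not exclude an interacting theory with no such description, to which only \cref{eq:main} would apply. Nor do anomalies determine the scalars, or decide whether $Sp(1)\times Sp(1)$ is broken to its center. Settling this requires dynamical input, for instance from the small-size limit of the gauge soliton.

\begin{thebibliography}{99}
\bibitem{AGMV} L.~Alvarez-Gaum\'e, P.~Ginsparg, G.~Moore and C.~Vafa, ``An $O(16)\times O(16)$ heterotic string,'' Phys.\ Lett.\ B \textbf{171} (1986) 155.
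\bibitem{DH} L.~Dixon and J.~Harvey, ``String theories in ten dimensions without spacetime supersymmetry,'' Nucl.\ Phys.\ B \textbf{274} (1986) 93.
\bibitem{BDDM} I.~Basile, A.~Debray, M.~Delgado and M.~Montero, ``Global anomalies \& bordism of non-supersymmetric strings,'' arXiv:2310.06895.
\bibitem{BGLR} M.~Blaszczyk, S.~Groot Nibbelink, O.~Loukas and F.~Ruehle, ``Calabi-Yau compactifications of non-supersymmetric heterotic string theory,'' arXiv:1507.06147.
\bibitem{TZ} Y.~Tachikawa and H.~Y.~Zhang, ``On a $\Z_3$-valued discrete topological term in 10d heterotic string theories,'' arXiv:2403.08861.
\bibitem{BL} I.~Basile and V.~Larotonda, ``Non-supersymmetric branes and discrete topological terms,'' arXiv:2507.11610.
\bibitem{WY} H.~Wada and K.~Yonekura, ``The tertiary invariant and discrete Green-Schwarz couplings in heterotic string theory,'' arXiv:2611.11731.
\bibitem{LS} Y.~Li and H.-Y.~Sun, ``Global Green-Schwarz response on quaternionic sphere bundles,'' arXiv:2611.12810.
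\bibitem{Mourad} J.~Mourad, ``Anomalies of the $SO(32)$ five-brane and their cancellation,'' arXiv:hep-th/9709012.
\bibitem{WittenM5} E.~Witten, ``Five-brane effective action in M-theory,'' arXiv:hep-th/9610234.
\bibitem{HS} M.~J.~Hopkins and I.~M.~Singer, ``Quadratic functions in geometry, topology, and M-theory,'' arXiv:math/0211216.
\bibitem{HTY} C.-T.~Hsieh, Y.~Tachikawa and K.~Yonekura, ``Anomaly inflow and $p$-form gauge theories,'' arXiv:2003.11550.
\bibitem{WittenSI} E.~Witten, ``Small instantons in string theory,'' arXiv:hep-th/9511030.
\bibitem{OSTY} K.~Ohmori, H.~Shimizu, Y.~Tachikawa and K.~Yonekura, ``Anomaly polynomial of general 6d SCFTs,'' arXiv:1408.5572.
\bibitem{Monnier} S.~Monnier, ``Global gravitational anomaly cancellation for five-branes,'' arXiv:1310.2250.
\bibitem{LT} Y.~Lee and Y.~Tachikawa, ``Some comments on 6d global gauge anomalies,'' arXiv:2012.11622.
\bibitem{TY} Y.~Tachikawa and M.~Yamashita, ``Anderson duality of topological modular forms and its differential-geometric manifestations,'' arXiv:2305.06196.
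\bibitem{DF} X.~Dai and D.~S.~Freed, ``$\eta$-invariants and determinant lines,'' arXiv:hep-th/9405012.
\bibitem{Mills} K.~Mills, ``The structure of the Spin$^h$ bordism spectrum,'' arXiv:2306.17709.
\bibitem{BM} J.~Buchanan and S.~McKean, ``KSp-characteristic classes determine Spin$^h$ cobordism,'' arXiv:2312.08209.
\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer (1973), chapter II.
\bibitem{LL} V.~Larotonda and L.~Lin, ``Anomaly inflow and gauge group topology in the 10d Sugimoto string theory,'' arXiv:2412.17894.
\end{thebibliography}

\end{document}
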